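# The fishchain as the strong deformation limit of the γ-deformed string

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the classical γ-deformed $AdS_5\times S^5$ string at large imaginary deformation parameter and fixed R-charge $J$. In this sector the directions along which the sigma model degenerates do not decouple. One of them acts as a time direction and stretches the string to a length $L\simeq J|\gamma|$ in $AdS_5$. We prove that such strings obey a sharp inequality, whose boundary is the Hamiltonian constraint of the Gromov–Sever fishchain. A string with $K$ folds that starts near this boundary follows the $K$-site fishchain for exponentially long worldsheet times, and every regular real fishchain trajectory arises in this way. The conformal charges, the monodromy matrix and the action also converge. For $K=J$ the coupling of the chain is the fishnet coupling $\xi^2=g^2e^{-i\gamma}$, including its normalization. The results concern the classical string, not the quantum string at small radius.

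## 1 Introduction

The γ-deformation of $\mathcal N=4$ super Yang–Mills theory is dual to strings on the Lunin–Maldacena–Frolov background [1,2]. Write $g=\sqrt\lambda/4\pi$. Sending $\gamma_3\to i\infty$ and $g\to0$ at fixed

$$\xi^2=g^2e^{-i\gamma_3}\tag{1.1}$$

reduces the gauge theory to the bi-scalar fishnet theory [3,4]. This paper asks what becomes of the string when $\gamma_3\to i\infty$.

### 1.1 Strong deformation of the sigma model

Viana [5] took this limit at fixed radius in the pure spinor model of [6,7]. He found that the metric and $B$-field degenerate along two angles of the sphere, and he related this to BRST invariance. That limit is taken pointwise in the target space and leaves the $AdS_5$ part unchanged. It produces neither the coupling $\xi$ nor the dynamics of the fishnet theory.

### 1.2 The fishchain and the string

Gromov and Sever [8,9] derived a dual of the fishnet theory from its Feynman graphs. It is a chain of $J$ particles, the fishchain, which is classical at large $\xi$. They suggested picturing the particles as spikes of a string, but left open whether the model can be linked to the $AdS_5\times S^5$ string at all.

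Several related results are known.

- Following Kruczenski [10], Dorey and Losi [11,12] related spiky strings in undeformed $AdS_3$ at large spin to an $SL(2,\mathbb R)$ spin chain. The idea that the Noether current concentrates on the spikes and factorizes the monodromy is due to Dorey [11].
- For cusped Wilson lines, the classical string at large imaginary angle agrees with the strong coupling limit of the ladder graphs [13,14].
- Basso and Zhong [15] argued for an $AdS_5$ sigma model in the different limit $J\to\infty$.

To our knowledge, the closed fishchain has not previously been derived from the string.

### 1.3 Large γ at fixed charge

We take the limit on solutions with a fixed R-charge $J$. The vanishing terms in the metric then multiply diverging velocities, and they dominate the Virasoro constraints. We show that the folds of the resulting long string move as the sites of a fishchain with coupling

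$$\xi_K=g\,e^{L/2K},\qquad L=J\sqrt{|\gamma_3|\,(|\gamma_3|-1/g)},\tag{1.2}$$

where $K$ is the number of folds. For $K=J$ and large $g$ this is (1.1).

The proof uses no ansatz and allows small radiation of any wavelength. Its general strategy, a Bogomolny-type bound combined with corrected collective coordinates, is familiar from the theory of slowly moving solitons [16,17].

### 1.4 Plan of the paper

Section 2 reviews the fishchain. Section 3 reduces the deformed sigma model at fixed charge and proves the inequality. Section 4 treats the large γ limit, first in an example and then in general. The appendices contain the monodromy computation and the construction of initial data.

## 2 Review of the fishchain

The classical chain has $K\ge2$ points $x_i\in\mathbb R^4$, with $x_{i+K}=x_i$, and momenta $p_i$. In the field theory $K=J$. The dynamics is generated by the constraint [8]

$$\prod_{i=1}^K p_i^2\,(x_{i+1}-x_i)^2=(4\xi^2)^K .\tag{2.1}$$

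Put $p_i=2\xi P_i$, and list the vectors $P_1,\,x_2-x_1,\,P_2,\,x_3-x_2,\dots$ as $d_1,\dots,d_{2K}$. The constraint becomes $h=0$, where

$$h(d)=\sum_{a=1}^{2K}\log|d_a|^2 .\tag{2.2}$$

We fix the time parameter by using $h$ as the Hamiltonian. With $k(d)=2d/|d|^2$, the equations of motion are

$$\frac{dx_i}{dt}=k(P_i),\qquad \frac{dP_i}{dt}=k(x_{i+1}-x_i)-k(x_i-x_{i-1}).\tag{2.3}$$

We call a solution with $h=0$ *regular* if it is real and no $d_a$ vanishes. On such a solution the action of [8] is

$$2K\xi\int_0^T\Big(\prod_i\frac{(dx_i/dt)^2}{(x_{i+1}-x_i)^2}\Big)^{1/2K}dt=4K\xi T.\tag{2.4}$$

Let $X(x)\in\mathbb R^{1,5}$ be the null lift of $x$, with $X(x_1)\cdot X(x_2)=-\frac12(x_1-x_2)^2$. Let $a\wedge b$ denote the matrix $v\mapsto a\,(b\cdot v)-b\,(a\cdot v)$. The conformal charge of site $i$ is $\xi q_i$, and its Lax matrix is $\mathbb L_i$, where [8]

$$q_i=2P_i^\mu\,(\partial_\mu X\wedge X)(x_i),\qquad \mathbb L_i(u)=u^2+uq_i+\tfrac12q_i^2 .\tag{2.5}$$

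## 3 The deformed sigma model at fixed charge

Fermions and ghosts enter the pure spinor action at least quadratically, so we may set them to zero. In conformal gauge the action is then $g\int d\tau d\sigma\,g_{mn}(\dot X^m\dot X^n-X'^mX'^n)$ plus the $B$-field term. The sphere metric is [1,2,5]

$$ds^2=\sum_i(d\mu_i^2+G\mu_i^2d\phi_i^2)+G\mu_1^2\mu_2^2\mu_3^2\Big(\sum_i\hat\gamma_id\phi_i\Big)^2,\tag{3.1}$$

with $\sum\mu_i^2=1$ and $G^{-1}=1+\hat\gamma_3^2\mu_1^2\mu_2^2+\text{cyclic}$. We normalize $\gamma_i$ so that $e^{-i\gamma_i}$ is the phase of the quartic vertex. It is then $2\pi$ times the parameter of [2], and $\hat\gamma_i=2g\gamma_i$.

### 3.1 Motion along a degenerate direction

Take $\hat\gamma_3=ib$ with $b=2g|\gamma_3|>2$, and let $\gamma_1,\gamma_2$ be arbitrary. We look for solutions whose sphere coordinates do not depend on $\sigma$. The $B$-field then drops out, and the sphere equations reduce to the geodesic equation.

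The locus $\mu_3=0$ is fixed by an isometry, so it is totally geodesic. Its metric is diagonal, with

$$g^{\phi_1\phi_1}=\frac1{\mu_1^2}-b^2(1-\mu_1^2).$$

This function is stationary at $\mu_1^2=1/b$, where it equals $-b(b-2)$. Hence there is a geodesic with $\mu_1^2=1/b$, constant $\phi_2$, and $\phi_1$ linear in $\tau$. It is timelike, and it runs along one of the directions that degenerate in [5].

Rescale the worldsheet so that $g_{\phi_1\phi_1}\dot\phi_1^2=-1$, and call the circumference $L$. The only non-zero R-charge is $J=2gL\,g_{\phi_1\phi_1}\dot\phi_1>0$. Therefore

$$L=\frac{J}{2g}\sqrt{b(b-2)}=J|\gamma_3|-\frac J{2g}+O\Big(\frac{J}{g^2|\gamma_3|}\Big),\tag{3.2}$$

which is the length quoted in (1.2).

What remains is the $AdS_5$ sigma model for a field $Y$ of period $L$, with Virasoro constraints $(\dot Y\pm Y')^2=1$. The limit $\gamma_3\to i\infty$ is the limit $L\to\infty$.

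### 3.2 Poincaré coordinates and T-duality

The fishchain lives in $\mathbb R^{1,5}$, so we use Euclidean $AdS_5$, with metric $(dx^2+dz^2)/z^2$. The worldsheet remains Lorentzian, and the sphere supplies the time direction. Smooth initial data for this sigma model have a unique global smooth solution [18]. The constraints propagate because $(\partial_\tau\mp\partial_\sigma)(\dot Y\pm Y')^2=0$.

Fix $K\ge2$ and define

$$\epsilon=e^{-L/2K},\qquad z=\sqrt\epsilon\,e^{w},\qquad A=x'/z,\qquad \tilde A=\dot x/z .$$

Note that $\xi_K=g/\epsilon$. The constraints say that $\dot ww'+A\cdot\tilde A=0$ and that

$$U=(A,\,w',\,\tilde A,\,\dot w)\quad\text{is a unit vector in }\mathbb R^{10}.\tag{3.3}$$

The equations of motion are

$$\ddot w-w''=|A|^2-|\tilde A|^2,\qquad \partial_\tau(\dot x/z^2)=\partial_\sigma(x'/z^2).\tag{3.4}$$

The second equation allows us to introduce the T-dual coordinates [19] on the universal cover of the worldsheet:

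$$y'=\epsilon\,\dot x/z^2,\qquad \dot y=\epsilon\,x'/z^2,\qquad \tilde z=\epsilon/z .\tag{3.5}$$

They satisfy $y'/\tilde z=\tilde A$ and $\dot y/\tilde z=A$. The whole system is invariant under

$$(x,z,w,A)\ \longleftrightarrow\ (y,\tilde z,-w,\tilde A).\tag{3.6}$$

### 3.3 A bound on all strings

At a fixed time choose points $c_1<\dots<c_{2K}<c_1+L$, and set $c_{a+2K}=c_a+L$. We call $I_a=[c_a,c_{a+1}]$ an *arc* if $a$ is even and a *fold* if $a$ is odd. From now on $d_a$ denotes the string quantities

$$d_a=x(c_{a+1})-x(c_a)\ \text{ on arcs},\qquad d_a=y(c_{a+1})-y(c_a)\ \text{ on folds}.$$

By (3.5), the momentum carried by a fold is $2g\int_{I_a}\dot x/z^2=2\xi_Kd_a$. This matches the normalization $p_i=2\xi P_i$ of section 2.

On an arc define

$$D_a=|I_a|-\log\frac{|d_a|^2}{z(c_a)\,z(c_{a+1})},$$

and on a fold use the same formula with $\tilde z$. Since $z\tilde z=\epsilon$ at each of the $2K$ endpoints,

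$$D:=\sum_aD_a=-h(d).\tag{3.7}$$

**Lemma 1.** *For every solution and every choice of the $c_a$ we have $D_a\ge0$. Consequently the momenta $p_i$ of the folds and the displacements $d_{2i}$ of the arcs satisfy*

$$\prod_{i=1}^Kp_i^2\,|d_{2i}|^2\le(4\xi_K^2)^K .\tag{3.8}$$

*Proof.* By (3.6) it suffices to treat an arc $I$. Label its left and right ends by $-$ and $+$, and put $d=x_+-x_-$, which we may assume is non-zero. Define

$$r_\pm=z^2+|x-x_\pm|^2,\qquad f_\pm=\log\frac{r_\pm}z,\qquad n_\pm=\Big(\frac{2z(x-x_\pm)}{r_\pm},\ \frac{2z^2}{r_\pm}-1,\ 0,\ 0\Big).$$

The $n_\pm$ are unit vectors, and $f_\pm'=U\cdot n_\pm$. By (3.3), $1\pm f_\pm'=\frac12|U\pm n_\pm|^2$. Integrating over $I$ gives

$$\frac12\int_I|U\pm n_\pm|^2=|I|-\log\frac{|d|^2+z_\mp^2}{z_+z_-}\le D_a .\tag{3.9}$$

The left side is non-negative, and (3.8) is the statement $h(d)\le0$. ∎

Equality in (3.8) is the fishchain constraint (2.1). Appendix B constructs strings with $D=O(\epsilon)$, so the bound is sharp as $L\to\infty$.

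## 4 The large γ limit

### 4.1 The folded string

We begin with an exact solution in Lorentzian signature, for which the dimension $\Delta$ is real. In global $AdS_3$, let the time be $\kappa\tau$, the angle $\omega\tau$, and the radius $\rho(\sigma)$. The constraint is

$$\rho'^2=1+\kappa^2\cosh^2\rho-\omega^2\sinh^2\rho .$$

This is the folded string of [20], with the sign of the sphere contribution reversed. It has $K=2$ folds, located at $\sinh^2\rho_0=(1+\kappa^2)/(\omega^2-\kappa^2)$.

Let $\mathbf K,\mathbf E$ be the complete elliptic integrals of modulus $m=\tanh\rho_0$. The substitution $\sinh\rho=\sinh\rho_0\cos\vartheta$ gives

$$L=\frac{4m\mathbf K}{\sqrt{1+\kappa^2}},\qquad \Delta=\frac{8g\kappa m\,\mathbf E\cosh^2\rho_0}{\sqrt{1+\kappa^2}},\qquad S=\frac{8g\omega m\,(\mathbf E\cosh^2\rho_0-\mathbf K)}{\sqrt{1+\kappa^2}} .$$

Send $\rho_0\to\infty$ with $\kappa e^{\rho_0}$ fixed. Up to $O(\rho_0e^{-2\rho_0})$ we have $\mathbf K=\rho_0+\log2$ and $\mathbf E=1$. Hence $e^{L/4}\simeq2e^{\rho_0}$, and

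$$S^2-\Delta^2=4\xi_2^2\,\big(1+O(L\epsilon^2)\big).\tag{4.1}$$

The exact $J=2$ fishnet spectrum is [4]

$$(\Delta+S-2)(\Delta+S)(\Delta-S-2)(\Delta-S-4)=16\xi^4 .$$

Equation (4.1) is its twist-two branch at large $\xi$, with the correct coefficient.

### 4.2 The general statement

We return to Euclidean $AdS_5$. Fix a smooth even function $\psi\ge0$, supported in $[-1,1]$, with $\int\psi=1$. Call a point $c$ a *cut* if

$$\int\psi(\sigma-c)\,w\,d\sigma=0 .$$

Since $|w'|\le1$, we have $|w(c)|\le1$ at a cut. Thus both $z$ and $\tilde z$ are of order $\sqrt\epsilon$ there.

Given cuts $c_a$, we measure the distance between the string at time $\tau$ and a chain at time $t=\epsilon\tau$ by

$$\mathcal E(\tau)=\max_i\Big(|x(c_{2i-1})-x_i|+|x(c_{2i})-x_i|+|d_{2i-1}-P_i|\Big).$$

**Theorem.** *Let $(x_i(t),P_i(t))$, $0\le t\le T$, be a regular solution of the $K$-site fishchain. There are constants $C,\eta_0>0$, independent of $L$, such that the following holds whenever $\epsilon\le\eta\le\eta_0$.*

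1. *There is a smooth string solution with cuts such that $\mathcal E(0)\le C\epsilon$.*

2. *For any smooth string solution with cuts such that $\mathcal E(0)\le\eta$, the cuts continue smoothly in $\tau$, and*
$$\mathcal E(\tau)\le C\eta\qquad\text{for }0\le\tau\le T/\epsilon .$$

3. *For such a solution, the $SO(1,5)$ charge $Q$ and the action $\mathcal S$ at fixed $J$ over this time interval are*
$$Q=\xi_K\Big(\sum_iq_i+O(\eta)\Big),\qquad \mathcal S=\xi_K\big(4KT+O(\eta)\big).$$
*The monodromy matrix, based at $c_1$ and evaluated at spectral parameter $u/\epsilon$, is*
$$\Omega=u^{-2K}\,\mathbb L_K(u)\cdots\mathbb L_1(u)+O(\eta),$$
*uniformly for $u$ in compact subsets of $\mathbb C\setminus\{0\}$ as $\eta\to0$.*

The hypothesis of part 2 involves only finitely many numbers. Lemma 1 controls all the other modes of the string.

In sections 4.3 and 4.4 we assume that the $c_a$ are cuts, that $\Lambda^{-1}\le|d_a|\le\Lambda$, and that

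$$\delta:=D+\epsilon$$

is smaller than a constant depending on $\Lambda$ and $K$. The constants in those sections depend only on $\Lambda$, $K$ and $\psi$. In particular they do not depend on $L$.

### 4.3 The shape of the string

Let $e=(0,1,0,0)$ be the unit vector along the $w'$ entry of $U$.

**Lemma 2.** *On an arc $I$ with displacement $d$ there is a point $s\in I$ such that*

$$z=\frac{|d|}{2\cosh(\sigma-s)}\big(1+O(\sqrt D)\big),\tag{4.2}$$

$$\int_I\Big(\dot w^2+|\tilde A|^2+|A-z\,k(d)|^2\Big)\le CD .\tag{4.3}$$

*The images of these statements under (3.6) hold on folds. Near each cut,*

$$\int_{c_a-1}^{c_a+1}|U-(-1)^ae|^2\le C\delta .\tag{4.4}$$

*Proof.* We keep the notation of Lemma 1, with $I=[c_-,c_+]$. The definition of $D_a$ gives $|I|=\log(1/\epsilon)+O(1)$. Let $s$ be the midpoint of $I$ shifted by $\frac12\log(z_+/z_-)$, a shift of size at most $1$.

Integrate the non-negative functions $1\pm f_\pm'$ from the corresponding end of $I$ to $\sigma$. By (3.9),

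$$\frac{r_\pm}{z}=|d|\,e^{\mp(\sigma-s)+D_a/2-\delta_\pm(\sigma)},\qquad 0\le\delta_\pm\le D_a .\tag{4.5}$$

Direct multiplication gives $n_+\cdot n_-=1-2z^2|d|^2/(r_+r_-)$. Hence

$$\theta^2:=\tfrac14|n_++n_-|^2=1-\frac{z^2|d|^2}{r_+r_-}.$$

Equation (4.5) implies $\theta^2\le D_a$. Writing $n_++n_-=(U+n_+)-(U-n_-)$ and using (3.9) gives $\int_I\theta^2\le2D_a$.

Put $v_\pm=x-x_\pm$, so that $d=v_--v_+$. By the Cauchy–Schwarz inequality,

$$r_+r_-\theta^2=z^4+2z^2v_+\!\cdot v_-+|v_+|^2|v_-|^2\ge(z^2+v_+\!\cdot v_-)^2=\tfrac14\big(r_++r_--|d|^2\big)^2 .$$

Since $2\sqrt{r_+r_-}\le r_++r_-$, this yields

$$\Big|\frac{|d|^2}{r_++r_-}-1\Big|\le\theta .\tag{4.6}$$

Adding the two equations (4.5) and using (4.6) proves (4.2).

The bounds on $\dot w$ and $\tilde A$ in (4.3) are contained in (3.9). The same inequality bounds the $L^2$ norms of $A\pm2zv_\pm/r_\pm$ by $\sqrt{2D_a}$. The convex combination of these two vectors with weights $r_\pm/(r_++r_-)$ is

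$$A-\frac{2zd}{r_++r_-}.$$

By (4.6) it differs from $A-zk(d)$ by at most $z|k(d)|\theta\le C\theta$. This proves (4.3).

On $[c_-,c_-+1]$ both $z$ and $|x-x_-|$ are $O(\sqrt\epsilon)$, so $|n_++e|^2=4z^2/r_+=O(\epsilon)$. Now use $U-e=(U+n_+)-(n_++e)$ together with (3.9). At the other end use $U+e=(U-n_-)+(n_-+e)$. Together with the dual statements on folds, this gives (4.4). ∎

The arcs are therefore close to geodesic semicircles. On a fold, the dual of (4.2) reads $z\simeq(2\epsilon/|d_a|)\cosh(\sigma-s)$. The string comes within a coordinate distance of order $\epsilon$ of the boundary and turns back.

### 4.4 The motion of the folds

**The cuts.** Since $|U\mp e|^2=2(1\mp w')$, equation (4.4) gives

$$\int\psi(\sigma-c_a)\,w'=(-1)^a+O(\delta).\tag{4.7}$$

By the implicit function theorem the cuts move smoothly. Using (4.3), their velocities are

$$\dot c_a=-\frac{\int\psi(\sigma-c_a)\,\dot w}{\int\psi(\sigma-c_a)\,w'}=O(\sqrt D).$$

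**Collective coordinates.** On an arc $I_a$ define

$$M_a=\int_{I_a}z^2,\qquad \zeta_a=\frac1{M_a}\int_{I_a}z^2\,y .$$

On a fold use the dual definitions, so that $\zeta_a$ is an average of $x$. By (4.2), $M_a$ is bounded above and below.

On an arc $|y'|=\epsilon|\tilde A|/z$, and (4.2) gives $|\int_s^\sigma z^{-2}|\le C/z(\sigma)^2$. The Cauchy–Schwarz inequality and (4.3) bound $|y(\sigma)-y(s)|$ by $C\epsilon\sqrt D/z(\sigma)$. Averaging with the weight $z^2$, we obtain

$$|y-\zeta_a|\le\frac{C\epsilon\sqrt D}{z}\le C\sqrt{\epsilon D},\qquad \int_{I_a}|y'|\le C\sqrt{\epsilon D}.\tag{4.8}$$

This and its dual show that $\bar d_a:=\zeta_{a+1}-\zeta_{a-1}$ satisfies $\bar d_a=d_a+O(\sqrt{\epsilon D})$.

Now differentiate $\zeta_a$, using $z^2\dot y=\epsilon x'$:

$$M_a\dot\zeta_a=\epsilon\,d_a+2\int_{I_a}z^2\dot w\,(y-\zeta_a)+\Big[\dot c\,z^2(y-\zeta_a)\Big]_{c_a}^{c_{a+1}} .$$

By (4.8) and (4.3), the integral is at most $C\epsilon\sqrt D\int z|\dot w|\le C\epsilon D$. The boundary term is $O(\epsilon^{3/2}D)$. Hence

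$$\dot\zeta_a=\epsilon\,k(d_a)\,\frac{|d_a|^2}{2M_a}+O(\epsilon D).\tag{4.9}$$

**A virial identity.** Lemma 2 shows only that $|d_a|^2/2M_a$ equals $1$ up to $O(\sqrt\delta)$. That is not enough for times of order $1/\epsilon$. We now show that the leading part of the deviation is a total time derivative.

Let $\Psi$ be the primitive of $\psi$ that rises from $0$ to $1$. Define

$$\chi_a=\Psi(\sigma-c_a)-\Psi(\sigma-c_{a+1}),\qquad V_a=(-1)^a\int\chi_a\,\dot w\,d\sigma .$$

By (4.3), $|V_a|\le C\sqrt{LD}$. On an arc, (3.4) gives

$$\dot V_a=\int\dot\chi_a\dot w-\int\chi_a'w'+\int\chi_a\big(|A|^2-|\tilde A|^2\big).$$

The first integral is $O(D)$, because $\dot c=O(\sqrt D)$. The second equals $2+O(\delta)$ by (4.7). The third equals $\int_{I_a}|A|^2+O(\delta)$ by (4.3) and (4.4).

Since $\int_{I_a}zA=d_a$, orthogonal projection onto the function $z$ and (4.3) give

$$\int_{I_a}|A|^2=\frac{|d_a|^2}{M_a}+\min_{v\in\mathbb R^4}\int_{I_a}|A-zv|^2=\frac{|d_a|^2}{M_a}+O(D).$$

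We conclude that

$$\frac{|d_a|^2}{M_a}=\int_{I_a}|A|^2+O(D)=2+\dot V_a+O(\delta).\tag{4.10}$$

The duals of (4.9) and (4.10) hold on folds. In particular $\dot\zeta_a=O(\epsilon)$ and $\dot V_a=O(1)$ for all $a$.

**Corrected coordinates.** We absorb the total derivative by setting

$$\hat\zeta_a=\zeta_a-\tfrac12\epsilon V_a\,k(\bar d_a),\qquad \hat d_a=\hat\zeta_{a+1}-\hat\zeta_{a-1}.$$

Because $\epsilon L\le2K$, we have $\epsilon|V_a|\le C\sqrt{\epsilon D}$. Therefore

$$|\hat\zeta_a-\zeta_a|+|\hat d_a-d_a|\le C\sqrt{\epsilon D}\le C\delta .\tag{4.11}$$

When we differentiate $\hat\zeta_a$, the terms containing $\dot V_a$ cancel up to $\epsilon\,|k(d_a)-k(\bar d_a)|=O(\epsilon\delta)$. The term in which $k(\bar d_a)$ is differentiated is $O(\epsilon^2|V_a|)=O(\epsilon\delta)$. The result is

$$\frac{d\hat\zeta_a}{d\tau}=\epsilon\,k(\hat d_a)+O(\epsilon\delta).\tag{4.12}$$

For $x_i=\hat\zeta_{2i-1}$, $P_i=\hat d_{2i-1}$ and $t=\epsilon\tau$, these are the fishchain equations (2.3) with an error $O(\delta)$.

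**Control of $D$.** The leading terms cancel in the time derivative of $h$:

$$\frac{d}{d\tau}h(\hat d)=\epsilon\sum_ak(\hat d_a)\cdot\big(k(\hat d_{a+1})-k(\hat d_{a-1})\big)+O(\epsilon\delta)=O(\epsilon\delta).$$

By (3.7) and (4.11),

$$|D+h(\hat d)|\le C\sqrt{\epsilon D}\le\tfrac12D+C\epsilon .$$

For a large enough constant $C_0$, the function $F=C_0\epsilon-h(\hat d)$ therefore lies between $\delta/2$ and $C\delta$. It obeys $|\dot F|\le C\epsilon F$, so Grönwall's inequality gives

$$\delta(\tau)\le C\,\delta(0)\,e^{C\epsilon\tau}.\tag{4.13}$$

### 4.5 Proof of the theorem

Part 1 is proved in appendix B.

For part 2, choose $\Lambda$ so that the vectors $P_i$ and $x_{i+1}-x_i$ of the given chain have lengths in $[2/\Lambda,\Lambda/2]$ on $[0,T]$. Since $h$ vanishes on the chain, (3.7) gives $D\le C\mathcal E$ for small $\mathcal E$. Hence there is an $\eta_1>0$ such that the assumptions of sections 4.3 and 4.4 hold whenever $\mathcal E\le\eta_1$ and $\epsilon\le\eta_1$.

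Consider the maximal interval in $[0,T/\epsilon]$, starting at $0$, on which the cuts continue and $\mathcal E\le\eta_1$. We have $\delta(0)\le C\eta$, so (4.13) gives $\delta\le C\eta$ on this interval.

By (4.12), the variables $(\hat\zeta_{2i-1},\hat d_{2i-1})$ then solve (2.3) with error $O(\eta)$. By (4.8) and (4.11), they start within $C\eta$ of the chain. Grönwall's inequality keeps them within $C\eta$ of it for $t\le T$. Using (4.8) and (4.11) again, we find $\mathcal E\le C\eta$.

Choose $\eta_0$ so that $C\eta_0<\eta_1/2$. The cuts have bounded speed, they stay far apart, and they are non-degenerate by (4.7). They therefore continue past any endpoint below $T/\epsilon$, and the interval is all of $[0,T/\epsilon]$. This proves part 2.

The action at fixed $J$ is the sigma model action minus $J\int\dot\phi_1d\tau$. Using $g_{\phi_1\phi_1}\dot\phi_1^2=-1$ and $\dot Y^2+Y'^2=1$, it equals

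$$\mathcal S=g\int(\dot Y^2-Y'^2+1)\,d\sigma d\tau=2g\int(\dot w^2+|\tilde A|^2)\,d\sigma d\tau .$$

By (4.3) and the dual of (4.10), the last $\sigma$ integral is $2K+\sum_{a\text{ odd}}\dot V_a+O(\eta)$. Since $\epsilon|V_a|\le C\eta$, integration over $\tau$ gives $\mathcal S=(g/\epsilon)(4KT+O(\eta))$, in agreement with (2.4). The charges and the monodromy are computed in appendix A. ∎

### 4.6 Relation to the fishnet coupling

For $g\gg1$ and fixed $J$, equations (1.1) and (3.2) give

$$\xi_K^{2K}=g^{2(K-J)}\,\xi^{2J}\,\big(1+O(1/g)\big).\tag{4.14}$$

The classical string has a branch for every $K\ge2$. Exactly one branch depends on $g$ and $\gamma_3$ only through $\xi$, namely $K=J$. On this branch the number of sites and the coupling are both those obtained from the Feynman graphs in [8]. The error in the theorem can be taken to be of order $\epsilon\simeq g/\xi$.

## 5 Conclusion

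The pointwise degeneration found in [5] does not describe the charged strings studied here. Motion along a degenerate direction stretches them in $AdS_5$, and the near-extremal ones reduce to the classical fishchain. We obtained its constraint, equations of motion, Lax matrices, action and coupling from the sigma model, for any number of sites and for every regular real trajectory.

The result has three limitations.

- **It is classical.** It approximates the quantum string only for $g\gg1$, while the fishnet limit has $g\to0$. We have shown that both regimes give the same classical model at large $\xi$. We have not shown that the quantum theories agree.
- **The number of folds is a choice.** Equation (4.14) singles out $K=J$, but the classical equations do not impose it.
- **The theorem covers real trajectories over finite chain times.** States with real $\Delta$ correspond to complex trajectories, and we treated these only in the example of section 4.1.

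## A Embedding coordinates and the monodromy

Let $N$ be the constant null vector with $N\cdot X(x)=-\frac12$. The embedding of Euclidean $AdS_5$ is $Y=X(x)/z+zN$. Its Noether current is

$$j=dY\wedge Y=\frac{dx^\mu}{z^2}\,\partial_\mu X\wedge(X+z^2N)+2\,dw\;N\wedge X ,\tag{A.1}$$

and $Q=2g\int j_\tau\,d\sigma$. The current is conserved, and $d+2j$ is flat. As in [21], the monodromy is

$$\Omega(\nu)=\mathcal P\exp\int_{c_1}^{c_1+L}\frac{2\,(j_\sigma+\nu j_\tau)}{\nu^2-1}\,d\sigma .$$

At $\nu=u/\epsilon$ the integrand is $2(u\,\epsilon j_\tau+\epsilon^2j_\sigma)/(u^2-\epsilon^2)$.

Lemma 2 gives $\int(z+\tilde z)\,d\sigma\le C$ and $z\le C$. Since $|x'|\le z$, the field $x$ is bounded. Thus $|j_\sigma|\le C(1+\tilde z/\epsilon)$, and $\epsilon^2j_\sigma$ is $O(\epsilon)$ in $L^1$.

The time component is

$$\epsilon j_\tau=y'^\mu\,\partial_\mu X\wedge X+\epsilon\,\dot x^\mu\,\partial_\mu X\wedge N+2\epsilon\,\dot w\,N\wedge X .$$

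The last two terms have $L^1$ norm at most $C\epsilon(1+\sqrt{LD})\le C\eta$. On arcs the first term is $O(\eta)$ in $L^1$, by (4.8). On fold $i$ we have $\int|y'|\le\int\tilde z\le C$, and the dual of (4.8) gives $|x-x_i|\le C\eta$.

Up to $O(\eta)$ in $L^1$, therefore, $\epsilon j_\tau$ vanishes on the arcs and equals $y'^\mu(\partial_\mu X\wedge X)(x_i)$ on fold $i$. Its integral over that fold is $q_i/2+O(\eta)$. This gives the formula for $Q$.

At a fixed point $x_i$,

$$(\partial_\mu X\wedge X)(\partial_\nu X\wedge X)\,v=-\delta_{\mu\nu}\,X\,(X\cdot v).$$

These matrices therefore commute, and their triple products vanish. The ordered exponential is Lipschitz on bounded subsets of $L^1$. Hence fold $i$ contributes

$$e^{q_i/u}+O(\eta)=u^{-2}\,\mathbb L_i(u)+O(\eta),$$

and each arc contributes $1+O(\eta)$. This gives the formula for $\Omega$.

## B Initial data

The geodesic joining two points at height $\sqrt\epsilon$ with horizontal separation $d$ has length

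$$\operatorname{arccosh}\Big(1+\frac{|d|^2}{2\epsilon}\Big)=\log\frac{|d|^2}\epsilon+O(\epsilon).$$

Near either end, for $0\le w\le2$, it is a graph $x=x_\pm+\varphi(w)$ with $\varphi$ and $\partial_w\varphi$ of order $\epsilon$. Multiply $\varphi$ by a fixed smooth function that vanishes for $w\le1$ and equals $1$ near $w=2$. The modified curve is vertical for $w\le1$. Its length changes by $O(\epsilon)$, because the length element in this region is $(1+|\partial_wx|^2/z^2)^{1/2}dw=(1+O(\epsilon))\,dw$.

Take $\alpha$ close to $1$, and choose points $y_i$ with $y_i-y_{i-1}=\alpha P_i(0)$. We build the string from alternating pieces, each traversed at unit speed.

- On fold $i$, keep $x=x_i(0)$. Let $(y,\tilde z)$ follow the modified geodesic from $(y_{i-1},\sqrt\epsilon)$ to $(y_i,\sqrt\epsilon)$.
- On the next arc, keep $y=y_i$. Let $(x,z)$ follow the modified geodesic from $(x_i(0),\sqrt\epsilon)$ to $(x_{i+1}(0),\sqrt\epsilon)$.

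Set $\dot w=0$ and $\dot x=z^2y'/\epsilon$. Within unit distance of each junction $w$ is linear and $x,y$ are constant. The data are therefore smooth, and the junctions are cuts. Both Virasoro constraints hold, because the speed is one and $A,\tilde A$ have disjoint supports.

Since $h=0$ on the chain, the total length is $L+2K\log\alpha+O(\epsilon)$. It depends continuously on $\alpha$, so it equals $L$ for some $\alpha=1+O(\epsilon)$. The solution with these data has $\mathcal E(0)=O(\epsilon)$ and $D=O(\epsilon)$. This proves part 1 of the theorem and the sharpness of (3.8).
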